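\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{assu}{Assumption}

\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\VV}{\mathbb V}
\newcommand{\one}{\mathbf 1}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Fluctuations of bisexual branching processes]{Fluctuations of supercritical multi-type bisexual branching processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the fluctuations of supercritical multi-type bisexual Galton--Watson processes around their exponential growth. The mating function may have a corner in the direction of growth, as it does for monogamy with an even sex ratio. We assume third moments and aperiodic offspring laws. We treat piecewise linear mating in all regimes, and curved mating in a range that extends beyond the critical case. The law of the whole rescaled trajectory is shown to be absolutely continuous with respect to that of an explicit nonlinear Gaussian autoregression. This gives a necessary and sufficient condition for convergence in distribution at the classical scale, which reduces to the Kesten--Stigum condition when the mean dynamics can be linearised. The limit is Gaussian if and only if there is no corner. In the critical case, a corner can replace the classical factor $\sqrt n$ by $n$.
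\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A multi-type bisexual Galton--Watson process describes a population in which reproduction requires a partner. Each generation consists of couples, sorted into finitely many types. Each couple independently has a random number of daughters and sons of various types. A deterministic rule, the mating function, then turns these children into the couples of the next generation. The model goes back to Daley \cite{Daley}. As is customary \cite{DHT}, we take the mating function to be superadditive: merging two groups never reduces the number of couples.

We consider the supercritical case, in which the first order is well understood. It was obtained for one type of couple in \cite{Bagley,GM}, and for related nonlinear growth models in \cite{Kesten}. For several types, Fritsch, Villemonais and Zalduendo \cite{FVZ} proved that the vector $Z_n$ of couples behaves like $W\lambda^nz^*$. Here $W$ is random and $(\lambda,z^*)$ solves a concave eigenvalue problem. The next question is to find the size and the law of the remainder $Z_n-W\lambda^nz^*$.

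Without mating, the answer is classical \cite{KS,Heyde}, and it depends on the modulus of the second eigenvalue of the mean matrix. Below $\sqrt\lambda$, the fluctuations are Gaussian and of order $\lambda^{n/2}$. At $\sqrt\lambda$, they are Gaussian and of order $\sqrt n\,\lambda^{n/2}$, up to the effect of Jordan blocks. Above $\sqrt\lambda$, they are governed by almost sure limits. With mating, the closest result we know is due to Asmussen \cite{Asmussen}. He proved a central limit theorem and a law of the iterated logarithm for a continuous-time model with one type of each sex and a smooth marriage function. To our knowledge, the problem has remained open for several types.

There are two obstacles. First, distinct families are not independent. Second, the mean dynamics need not be differentiable in the most natural case. Under monogamy with an even sex ratio, the population grows exactly along the corner of the function $(f,m)\mapsto\min(f,m)$, so there may be no second eigenvalue to speak of.

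We replace linearisation by a comparison with a nonlinear autoregression driven by Gaussian noise. The comparison holds for the entire trajectory and requires no stability of the autoregression. It therefore settles whether the fluctuations converge, identifies their limit, and also applies when they grow.

Section~\ref{sec:main} contains the assumptions and the main results (Theorems~\ref{thm:ac} to~\ref{thm:crit}). Section~\ref{sec:lln} studies the mean dynamics and proves a law of large numbers with a rate. The main results are proved in Section~\ref{sec:proofs}. Section~\ref{sec:app} applies them to monogamous populations and shows which autoregressions can occur.

Vectors are columns, $|\cdot|$ is the Euclidean norm, and $e_1,e_2,\dots$ is the canonical basis. Inequalities between vectors, including strict ones, hold in every coordinate. We write $v\cdot z=\sum_iv_iz_i$, also when $v$ is complex. The density of $\mathcal N(0,S)$ is $\varphi_S$. The letter $K$ denotes a constant that may change from line to line.

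\section{Assumptions and main results}\label{sec:main}

Fix $p\geq1$ types of couples and $q\geq2$ types of individuals, sex being part of the type. The offspring of a couple of type $i$ is a random vector $V_i\in\NN^q$. The mating function $\xi:\NN^q\to\NN^p$ satisfies $\xi(0)=0$ and $\xi(x+x')\geq\xi(x)+\xi(x')$. From a deterministic $Z_0\in\NN^p$, the numbers of individuals and of couples evolve by
\[
X_{n+1}=\sum_{i=1}^p\sum_{k=1}^{Z_{n,i}}V_i^{(n,k)},\qquad Z_{n+1}=\xi(X_{n+1}),
\]
where the $V_i^{(n,k)}$ are independent and $V_i^{(n,k)}$ has the law of $V_i$.

We use three assumptions, which are in force throughout. The first concerns reproduction.

\begin{assu}\label{as:off}
Each $V_i$ has a finite third moment. The differences $v-v'$, where $v$ and $v'$ lie in the support of the same $V_i$, generate the group $\ZZ^q$.
\end{assu}

Let $\VV$ be the $q\times p$ matrix with columns $\EE V_i$, and let $\Sigma_i$ be the covariance matrix of $V_i$. By Assumption~\ref{as:off}, no row of $\VV$ vanishes and $\sum_i\Sigma_i$ is positive definite. By Fekete's lemma, the limit
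\begin{equation}\label{eq:Xi}
\Xi(x)=\lim_{t\to\infty}t^{-1}\xi(\lfloor tx\rfloor),\qquad x\in\RR_+^q,
\end{equation}
exists. The map $\Xi$ is nondecreasing, superadditive and positively homogeneous, hence concave, and $\xi\leq\Xi$ on $\NN^q$. The mean dynamics of the couples is $M(z)=\Xi(\VV z)$.

\begin{assu}\label{as:prim}
The map $\Xi$ is finite, and there is $n_0$ such that $M^{n_0}(e_i)>0$ for all $i$. Moreover, $M(z^*)=\lambda z^*$ for some $z^*>0$ and $\lambda>1$.
\end{assu}

This is the primitive supercritical setting of \cite{FVZ}. We put
\[
x^*=\lambda^{-1}\VV z^*>0,\qquad \Sigma=\lambda^{-1}\sum_iz^*_i\Sigma_i,
\]
so that $\Xi(x^*)=z^*$. The directional derivative of $\Xi$ at $x^*$ is
\[
D(y)=\lim_{t\to\infty}\bigl(\Xi(tx^*+y)-tz^*\bigr),\qquad y\in\RR^q .
\]
The map $D$ is concave, nondecreasing, positively homogeneous and Lipschitz. It is linear exactly when $\Xi$ is differentiable at $x^*$. We have $D\geq\Xi$ on $\RR_+^q$, and $D(y+sx^*)=D(y)+sz^*$ for $s\in\RR$. The tangent dynamics of individuals and of couples are
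\[
F(y)=\VV D(y),\qquad T(z)=D(\VV z).
\]

Next we separate the direction of growth from the others. By concavity there is a matrix $B$ with $D(y)\leq By$ for all $y$, and we fix one. Then $B$ is nonnegative and $Bx^*=z^*$. The matrix $B\VV$ dominates $M$, so it is primitive, with Perron pair $(\lambda,z^*)$. Let $u>0$ be its left Perron vector, with $u\cdot z^*=1$. Define
\[
\ell(y)=u\cdot By,\qquad \Pi y=y-\ell(y)x^*,\qquad \Delta(y)=u\cdot(By-D(y))\geq0 .
\]
Then $\ell(x^*)=1$, and $\Pi$ is a projection onto $E=\ker\ell$. The function $\Delta$ vanishes identically if and only if $D$ is linear. With $H=\Pi F$, we have
\begin{equation}\label{eq:split}
\Pi F(y)=H(\Pi y),\qquad \ell(F(y))=\lambda\ell(y)-\lambda\Delta(\Pi y).
\end{equation}
The substitute for the modulus of the second eigenvalue is
\[
r=\lim_{n\to\infty}\Bigl(\sup_{y\in E,\,|y|=1}|H^n(y)|\Bigr)^{1/n},
\]
where the limit exists by submultiplicativity. Another choice of $B$ only changes the identification of $E$ with $\RR^q/\RR x^*$.

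\begin{assu}\label{as:mate}
There are $b\in[0,1/2)$ and $K$ such that one of the following holds for all nonzero $x\in\NN^q$ in a conic neighbourhood of $x^*$:
\begin{enumerate}
\item[(a)] $|\xi(x)-D(x)|\leq K|x|^b$;
\item[(b)] $|\xi(x)-D(x)|\leq K(|x|^b+|\Pi x|^2/|x|)$, and in addition $r<\lambda^{3/4}$.
\end{enumerate}
\end{assu}

Suppose that $\xi-\Xi=O(|x|^b)$ in such a neighbourhood. Then (a) holds whenever $\Xi$ is piecewise linear near $x^*$. This includes monogamous, polygamous and promiscuous mating, with no restriction on $r$. The inequality in (b) holds whenever each coordinate of $\Xi$ is, near $x^*$, a minimum of finitely many $C^2$ functions. This includes harmonic and geometric means.

Let $\mathcal S=\{\sup_n|Z_n|=\infty\}$. Apart from its error term, the following statement is of the kind proved in \cite{FVZ}. We give a proof under our assumptions.

\begin{thm}[Law of large numbers]\label{thm:lln}
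We have $r<\lambda$, and $\PP(\mathcal S)\to1$ as $|Z_0|\to\infty$. There is a random variable $W$ such that, almost surely on $\mathcal S$, we have $0<W<\infty$ and, for every $\rho>\max(r,\sqrt\lambda)$,
\[
X_n=W\lambda^nx^*+O(\rho^n),\qquad Z_n=W\lambda^nz^*+O(\rho^n).
\]
\end{thm}

From now on we suppose that $\PP(\mathcal S)>0$, and write $\PP^*=\PP(\,\cdot\mid\mathcal S)$.

We now define the Gaussian model. Let $(G_k)_{k\geq1}$ be independent with law $\mathcal N(0,\Sigma)$. Given an independent $U_0\in E$, set
\begin{align}
U_{k+1}&=\lambda^{-1/2}H(U_k)+\Pi G_{k+1},\label{eq:U}\\
Y_k&=U_k+x^*\sum_{j\geq0}\lambda^{-j/2}\bigl(\Delta(U_{k+j})-\lambda^{-1/2}\ell(G_{k+j+1})\bigr).\label{eq:Y}
\end{align}
The series converges by Lemma~\ref{lem:chain} below, and \eqref{eq:split} gives
\begin{equation}\label{eq:Yrec}
Y_{k+1}=\lambda^{-1/2}F(Y_k)+G_{k+1}.
\end{equation}
The population lives on a lattice. To compare it with this model, let $\wt X_n=X_n+\omega_n$, where the $\omega_n$ are uniform on $[-1/2,1/2)^q$, independent of each other and of the process. On $\mathcal S$, put
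\[
\wt Y_n=\frac{\wt X_n-W\lambda^nx^*}{\sqrt{W\lambda^n}} .
\]

\begin{thm}[Comparison of trajectories]\label{thm:ac}
Under $\PP^*$, the law of $(W,(\wt Y_n)_{n\geq1})$ is absolutely continuous with respect to the product of Lebesgue measure on $(0,\infty)$ and the law of $(Y_n)_{n\geq1}$ started from $U_0=0$.
\end{thm}

Thus every almost sure property of the Gaussian model is inherited by the population. Our main result is the following consequence.

\begin{thm}[Fluctuations]\label{thm:main}
\leavevmode
\begin{enumerate}
\item[(i)] Suppose that the chain \eqref{eq:U} has an invariant probability $\pi$. Then $\pi$ is unique and, under $\PP^*$,
\[
\Bigl(W,\ \frac{X_n-W\lambda^nx^*}{\sqrt{W\lambda^n}},\ \frac{Z_n-W\lambda^nz^*}{\sqrt{W\lambda^n}}\Bigr)\longrightarrow(W,Y,D(Y))
\]
in distribution. Here $Y$ is independent of $W$ and has the law of $Y_0$ when $U_0\sim\pi$. Moreover, $(W,\wt Y_n)\to(W,Y)$ in total variation.
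\item[(ii)] If there is no invariant probability, then $\lambda^{-n/2}\operatorname{dist}(Z_n,\RR z^*)\to\infty$ in $\PP^*$-probability.
\end{enumerate}
\end{thm}

The next result compares this condition with the classical one and says when the limit is Gaussian.

\begin{thm}[Small branching case]\label{thm:small}
\leavevmode
\begin{enumerate}
\item[(i)] If $r<\sqrt\lambda$, then $\pi$ exists.
\item[(ii)] If $T$ is linear, then $r$ is the largest modulus of its eigenvalues other than $\lambda$, with $r=0$ if $p=1$. In this case $\pi$ exists if and only if $r<\sqrt\lambda$.
\item[(iii)] Suppose that $\pi$ exists. If $\Xi$ is differentiable at $x^*$, then $Y$ and $D(Y)$ are centred Gaussian vectors. Otherwise $Y$ is not Gaussian, and
\[
\EE[u\cdot D(Y)]=\frac{\pi(\Delta)}{\sqrt\lambda-1}\in(0,\infty].
\]
\end{enumerate}
\end{thm}

The map $T$ can be linear when $D$ is not. This happens for monogamy when sons and daughters have the same mean matrix. In that situation the corner also changes the critical case.

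\begin{thm}[Critical and large branching cases]\label{thm:crit}
Suppose that $T$ is linear, and let $v$ be a left eigenvector of $T$ with eigenvalue $\alpha\neq\lambda$.
\begin{enumerate}
\item[(i)] Let $\alpha=\sqrt\lambda$, with $v$ real, and let $\mu$ and $\sigma^2$ be the mean and variance of $v\cdot D(G_1)$. Then $\sigma>0$ and, under $\PP^*$,
\[
\frac{v\cdot Z_n}{n\lambda^{n/2}}\to\mu\sqrt W\ \text{ a.s.},\qquad
\frac1{\sqrt n}\Bigl(\frac{v\cdot Z_n}{\sqrt{W\lambda^n}}-n\mu\Bigr)\to\mathcal N(0,\sigma^2)\ \text{ in distribution}.
\]
\item[(ii)] If $|\alpha|>\sqrt\lambda$, then $\alpha^{-n}v\cdot Z_n$ converges $\PP^*$-almost surely to a nonzero limit.
\end{enumerate}
\end{thm}

If $D$ is linear, then $\mu=0$ and we recover the scale of \cite{KS}. Section~\ref{sec:app} gives an example with $\mu\neq0$. It also shows that $r<\sqrt\lambda$ is not necessary in general. In fact, every homogeneous continuous threshold autoregression arises as a chain \eqref{eq:U}, so the condition in Theorem~\ref{thm:main} is exactly as general as the ergodicity problem for these models \cite{PW,Tong}. Our assumptions leave out degenerate or periodic offspring laws, and curved mating with $r\geq\lambda^{3/4}$.

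The proof of Theorem~\ref{thm:ac} multiplies local limit estimates along the trajectory, in the spirit of Kakutani's theorem \cite{Kakutani}. Lockhart \cite{Lockhart} compared ordinary Galton--Watson processes in a similar way. The additional step here is a change of variables in which the final size of the population replaces its initial size. This step allows us to normalise by $W$, although $W$ depends on the whole future.

\section{Properties of the mean dynamics}\label{sec:lln}

\subsection{Contraction estimates}
The first lemma is the usual contraction argument of concave Perron--Frobenius theory.

\begin{lemma}\label{lem:contr}
We have $r<\lambda$. The direction of $M^k(z)$ tends to that of $z^*$ as $k\to\infty$, uniformly for $z$ in compact subsets of $(0,\infty)^p$.
\end{lemma}

\begin{proof}
For $z\in\RR^p$, let $m_-$ and $m_+$ be the smallest and largest of the ratios $z_i/z_i^*$. Choose $c\in(0,1)$ such that $M^{n_0}(z_i^*e_i)\geq c\lambda^{n_0}z^*$ for all $i$. The vector $z-m_-z^*$ dominates $(m_+-m_-)z_i^*e_i$ for some $i$. Now $T$ is nondecreasing, $T\geq M$ on $\RR_+^p$, and $T(z+sz^*)=T(z)+\lambda sz^*$. Hence
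\[
\bigl(m_-+c(m_+-m_-)\bigr)z^*\leq\lambda^{-n_0}T^{n_0}(z)\leq m_+z^* .
\]
By superadditivity, the same holds with $M$ in place of $T$ when $z\geq0$.

Under $\lambda^{-1}T$ or $\lambda^{-1}M$, the quantity $m_-$ does not decrease and $m_+$ does not increase. By the last display, their difference is multiplied by at most $1-c$ every $n_0$ steps. This proves the second claim. The first follows because $H^n=\Pi\VV T^{n-1}D$ and $|\Pi\VV z|\leq K(m_+-m_-)$.
\end{proof}

\begin{lemma}\label{lem:gauge}
For every $r_1>r$ there are a function $N:E\to\RR_+$ and a constant $K$ such that, for all $y,y'\in E$ and $s\geq0$,
\[
|y|\leq N(y)\leq K|y|,\qquad N(sy)=sN(y),\qquad N(H(y)+y')\leq r_1N(y)+K|y'|.
\]
\end{lemma}

\begin{proof}
Choose $k_0$ such that $|H^{k_0}(y)|\leq r_1^{k_0}|y|$ on $E$, and set $N(y)=\sum_{k=0}^{k_0-1}r_1^{-k}|H^k(y)|$. This function is homogeneous and Lipschitz, and $N(H(y))\leq r_1N(y)$.
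\end{proof}

\subsection{Proof of Theorem~\ref{thm:lln}}
Let $\mathcal F_n$ be the history up to generation $n$, and put $\varepsilon_{n+1}=X_{n+1}-\VV Z_n$. Then
\begin{equation}\label{eq:step}
X_{n+1}=F(X_n)+\VV(\xi-D)(X_n)+\varepsilon_{n+1}.
\end{equation}
Given $\mathcal F_n$, the vector $\varepsilon_{n+1}$ is a sum of independent centred terms. Therefore
\begin{equation}\label{eq:mom}
\EE\bigl(|\varepsilon_{n+1}|^k\mid\mathcal F_n\bigr)\leq K|Z_n|^{k/2},\qquad k=2,3 .
\end{equation}
Let $\mathcal S'\subset\mathcal S$ be the event that $\lambda^{-n}X_n$ converges to a positive multiple of $x^*$.

\emph{Step 1: starting near the ray.} Take $N$ from Lemma~\ref{lem:gauge} with $r_1<\lambda$. Put $s_n=\ell(X_n)$ and $t_n=N(\Pi X_n)/s_n$. Suppose that $t_n\leq\delta$, $s_n\geq\bar s$ and $|\varepsilon_{n+1}|\leq s_n^{2/3}$, where $\delta$ is small and $\bar s$ is large. By \eqref{eq:split}, \eqref{eq:step} and Assumption~\ref{as:mate},
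\[
s_{n+1}=\lambda s_n\bigl(1+O(t_n+s_n^{-1/3})\bigr),\qquad
N(\Pi X_{n+1})\leq s_n\bigl((r_1+Kt_n)t_n+Ks_n^{-1/3}\bigr).
\]
We can therefore fix $\delta$, $\bar s$, $\lambda'>1$ and $\vartheta<1$ so that
\[
s_{n+1}\geq\lambda's_n,\qquad t_{n+1}\leq\vartheta t_n+Ks_n^{-1/3}\leq\delta .
\]
If the bound on the noise holds at every later step, then $t_n$ and $1/s_n$ decay geometrically, and $\mathcal S'$ occurs. By \eqref{eq:mom}, that bound fails at step $n+1$ with conditional probability at most $Ks_n^{-1/3}$. Summing gives
\[
\PP(\mathcal S'\mid\mathcal F_n)\geq1-Ks_n^{-1/3}\quad\text{on }\{t_n\leq\delta,\ s_n\geq\bar s\}.
\]

\emph{Step 2: starting from a large population.} Let $L=\max_iZ_{0,i}\to\infty$. Fix $a\in\RR_+^p$ and $\epsilon>0$. If $Z_n\geq La$, the classical law of large numbers and the monotonicity of $\xi$ give $Z_{n+1}\geq(1-\epsilon)LM(a)$ with probability tending to one. We iterate this from $Z_0\geq Le_i$, and use $\xi\leq\Xi$ for an upper bound. With probability tending to one, $Z_{n_0}/L$ then lies in a fixed compact subset of $(0,\infty)^p$.

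The convergence in \eqref{eq:Xi} is uniform on compact subsets of the open orthant, since the functions are monotone and the limit is continuous there. Hence, for fixed $k$,
\[
Z_{n_0+k}/L-M^k(Z_{n_0}/L)\to0\quad\text{in probability}.
\]
By Lemma~\ref{lem:contr}, we may fix $k$ so that $t_{n_0+k+1}\leq\delta$ with probability tending to one, while $s_{n_0+k+1}\to\infty$ in probability. Step~1 gives $\PP(\mathcal S')\to1$. By the Markov property and L\'evy's zero--one law, $\mathcal S=\mathcal S'$ almost surely. This defines $W$.

\emph{Step 3: the rate.} By \eqref{eq:mom} with $k=3$, we have $\PP(|\varepsilon_{n+1}|>n^{3/8}|Z_n|^{1/2})\leq Kn^{-9/8}$. By the Borel--Cantelli lemma, almost surely on $\mathcal S$,
\begin{equation}\label{eq:noise}
\varepsilon_n=O(n^{3/8}\lambda^{n/2}).
\end{equation}
Let $\max(r,\sqrt\lambda)<r_1<\rho<\lambda$, and take the function $N$ associated with $r_1$. On $\mathcal S$ we have $|\Pi X_n|/|X_n|\to0$, so \eqref{eq:step} gives
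\[
N(\Pi X_{n+1})\leq(r_1+o(1))N(\Pi X_n)+O(r_1^n).
\]
Thus $\Pi X_n=O(\rho^n)$. It follows that $s_{n+1}-\lambda s_n=O(\rho^n)$, and hence $s_n=W\lambda^n+O(\rho^n)$. This is the estimate for $X_n$. The estimate for $Z_n=\xi(X_n)$ follows from Assumption~\ref{as:mate}. \qed

\section{Proof of the limit theorems by comparison of densities}\label{sec:proofs}

\subsection{A local limit theorem}
Let $S(z)$ be the total offspring of $z\in\NN^p$ couples, and let $\Sigma(z)=\sum_iz_i\Sigma_i$. We recall the short proof of the following classical estimate.

\begin{lemma}\label{lem:llt}
For each $c>0$ there is $K$ such that, whenever $\min_iz_i\geq c|z|>0$,
\[
\sup_{x\in\ZZ^q}\bigl|\PP(S(z)=x)-\varphi_{\Sigma(z)}(x-\VV z)\bigr|\leq K|z|^{-(q+1)/2}.
\]
\end{lemma}

\begin{proof}
For $|t|\leq\delta$ with $\delta$ small, the characteristic function of $S(z)-\VV z$ equals
\[
\exp\bigl(-\tfrac12t\cdot\Sigma(z)t+O(|z||t|^3)\bigr).
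\]
The smallest eigenvalue of $\Sigma(z)$ is of order $|z|$. So this function differs from the Gaussian characteristic function by at most $K|z||t|^3e^{-c'|z||t|^2}$. On the rest of $[-\pi,\pi]^q$, Assumption~\ref{as:off} and compactness bound its modulus by $e^{-c'|z|}$. The integral of the Gaussian characteristic function over $\{|t|>\delta\}$ is also exponentially small. Fourier inversion gives the result.
\end{proof}

\subsection{Basics on the Gaussian autoregression}

\begin{lemma}\label{lem:chain}
\leavevmode
\begin{enumerate}
\item[(i)] For every deterministic $U_0$, the series in \eqref{eq:Y} converges absolutely, almost surely and in $L^1$.
\item[(ii)] If an invariant probability $\pi$ exists, then it has a positive density, and the law of $U_k$ tends to $\pi$ in total variation from every starting point. Otherwise $|U_k|\to\infty$ in probability from every starting point.
\item[(iii)] If $r<\sqrt\lambda$, then $\pi$ exists.
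\end{enumerate}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:gauge} gives $\EE N(U_{k+1})\leq r_1\lambda^{-1/2}\EE N(U_k)+K$. Choosing $\max(r,\sqrt\lambda)<r_1<\lambda$, we obtain $\lambda^{-k/2}\EE|U_k|=O((r_1/\lambda)^k)$. This proves (i).

The chain has a continuous, everywhere positive transition density on $E$. Doob's theorem states that if all transition probabilities of a chain are mutually equivalent and an invariant probability exists, then the chain converges to it in total variation from every point (see \cite{KuS}). This gives the first part of (ii).

For the second part we use the standard splitting construction \cite{MT}. Let $A\subset E$ be a closed ball. From any point of $A$, the transition law dominates $\epsilon$ times the uniform law on $A$, for some $\epsilon>0$. So at each visit to $A$ we may, with probability $\epsilon$, draw the next state from that uniform law. These draws form a delayed renewal process, whose gaps equal $1$ with positive probability. If the gaps had finite mean, the normalised occupation measure of a cycle would be an invariant probability. Their mean is therefore infinite, the defective case included. By the renewal theorem, the probability of a renewal at time $k+1$ tends to zero. This probability equals $\epsilon\,\PP(U_k\in A)$.

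If $r<\sqrt\lambda$, choose $r_1<\sqrt\lambda$. Then $\EE|U_k|$ is bounded, and (iii) follows from (ii).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ac}}
On $\mathcal S$, define
\[
\wt U_n=\Pi\wt Y_n\quad(n\geq1),\qquad
\wt G_n=\frac{\wt X_n-F(\wt X_{n-1})}{\sqrt{W\lambda^n}}\quad(n\geq2).
\]
Since $F(y+sx^*)=F(y)+\lambda sx^*$, the variables $\wt Y_n$ and $\wt G_n$ satisfy \eqref{eq:Yrec}. Also $\lambda^{-n/2}\wt Y_n\to0$. By \eqref{eq:split}, the variables with tildes therefore satisfy \eqref{eq:U} and \eqref{eq:Y} for $k\geq1$. In the Gaussian model started from $0$, the variable $U_1=\Pi G_1$ has a positive density on $E$ and is independent of $(G_j)_{j\geq2}$. It is thus enough to prove that
\begin{equation}\label{eq:goal}
\operatorname{Law}_{\PP^*}\bigl(W,\wt U_1,(\wt G_j)_{j\geq2}\bigr)\ \ll\ \mathbf m:=dw\otimes dy\otimes\mathcal N(0,\Sigma)^{\otimes\infty},
\end{equation}
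where $dw$ and $dy$ are the Lebesgue measures on $(0,\infty)$ and $E$.

\emph{Step 1: good paths.} Fix $\rho\in(\max(r,\sqrt\lambda),\lambda)$, with $\rho<\lambda^{3/4}$ in case (b) of Assumption~\ref{as:mate}. Fix $\theta<1$ larger than $\rho/\lambda$ and $\lambda^{b-1/2}$, and in case (b) also larger than $\rho^2\lambda^{-3/2}$. By Theorem~\ref{thm:lln} and Assumption~\ref{as:mate}, almost surely on $\mathcal S$,
\begin{equation}\label{eq:ZD}
Z_j-D(\wt X_j)=O(\lambda^{j/2}\theta^j).
\end{equation}

For $x\in\RR^q$, let $[x]\in\ZZ^q$ be the point with $x-[x]\in[-1/2,1/2)^q$. To a path $(x_1,\dots,x_n)$ with $[x_j]\in\NN^q$ and $\ell(x_n)>0$, associate
\[
w=\lambda^{-n}\ell(x_n),\qquad z_j=\xi([x_j]),\qquad g_j=\frac{x_j-F(x_{j-1})}{\sqrt{w\lambda^j}} .
\]
For an integer $R\geq2$, let $\Gamma_{n,R}$ be the set of such paths for which $1/R\leq w\leq R$ and, for $2\leq j\leq n$,
\begin{gather*}
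|g_j|^2\leq Rj^{3/4},\qquad |z_{j-1}-w\lambda^{j-1}z^*|\leq R\lambda^j\theta^j,\\
|\VV z_{j-1}-F(x_{j-1})|\leq R\lambda^{j/2}\theta^j .
\end{gather*}
Let $\mathcal S_R$ be the part of $\mathcal S$ on which $(\wt X_1,\dots,\wt X_n)\in\Gamma_{n,R}$ for all $n\geq R$. On $\mathcal S$ we have $\lambda^{-n}\ell(\wt X_n)=W+O(\theta^n)$, and $\theta^n\leq\theta^j$ for $j\leq n$. Together with Theorem~\ref{thm:lln}, \eqref{eq:noise} and \eqref{eq:ZD}, this shows that $\bigcup_R\mathcal S_R=\mathcal S$ almost surely. In the rest of the proof, constants may depend on $R$, but not on $n$, $j$ or the path.

\emph{Step 2: a bound on the density.} The density of $(\wt X_1,\dots,\wt X_n)$ is
\[
\PP(X_1=[x_1])\prod_{j=2}^n\PP\bigl(S(z_{j-1})=[x_j]\bigr).
\]
Consider a path in $\Gamma_{n,R}$, and let $j$ be larger than a suitable constant. All coordinates of $z_{j-1}$ are of order $\lambda^j$, and
\[
\Sigma(z_{j-1})=w\lambda^j\bigl(\Sigma+O(\theta^j)\bigr),\qquad
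[x_j]-\VV z_{j-1}=\sqrt{w\lambda^j}\,\bigl(g_j+O(\theta^j)\bigr).
\]
The Gaussian term in Lemma~\ref{lem:llt} therefore equals
\[
(w\lambda^j)^{-q/2}\varphi_\Sigma(g_j)\exp\bigl(O(\theta^jj^{3/4})\bigr).
\]
Since $\varphi_\Sigma(g_j)\geq\exp(-Kj^{3/4})$, the error term in that lemma is at most
\[
K\lambda^{-j/2}\exp(Kj^{3/4})\,(w\lambda^j)^{-q/2}\varphi_\Sigma(g_j).
\]
As $\lambda^{-1/2}\leq\theta$, we obtain
\[
\PP\bigl(S(z_{j-1})=[x_j]\bigr)\leq(1+K\theta^{j/2})\,(w\lambda^j)^{-q/2}\varphi_\Sigma(g_j).
\]
After enlarging $K$, this also holds for the finitely many remaining $j$. Indeed, the left side is at most one, and $(w\lambda^j)^{-q/2}\varphi_\Sigma(g_j)$ is bounded below for those $j$. The product of the factors $1+K\theta^{j/2}$ converges. So on $\Gamma_{n,R}$ the density is at most
\begin{equation}\label{eq:dens}
K\prod_{j=2}^n(w\lambda^j)^{-q/2}\varphi_\Sigma(g_j).
\end{equation}

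\emph{Step 3: change of variables.} First use the coordinates
\[
s=\ell(x_1),\qquad y_1=\Pi x_1,\qquad d_j=x_j-F(x_{j-1})\quad(2\leq j\leq n).
\]
This triangular change preserves Lebesgue measure up to a fixed factor. By \eqref{eq:split}, the vectors $y_j=\Pi x_j$ satisfy $y_j=H(y_{j-1})+\Pi d_j$, so they do not depend on $s$. Moreover,
\[
w=\frac s\lambda+\sum_{j=2}^n\lambda^{-j}\bigl(\ell(d_j)-\lambda\Delta(y_{j-1})\bigr).
\]
For fixed $(y_1,d_2,\dots,d_n)$, the map $s\mapsto w$ is thus affine with slope $1/\lambda$, and we may replace $s$ by $w$.

Finally, for fixed $w$, replace $d_j$ by $g_j$ and $y_1$ by $y=y_1/\sqrt{w\lambda}$. The first substitution absorbs the factors $(w\lambda^j)^{-q/2}$ in \eqref{eq:dens}. The second has a bounded Jacobian, because $1/R\leq w\leq R$. Hence, on the event that the path lies in $\Gamma_{n,R}$, the law of $(w,y,g_2,\dots,g_n)$ is dominated by
\[
K\,dw\otimes dy\otimes\mathcal N(0,\Sigma)^{\otimes(n-1)},
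\]
with $K$ independent of $n$.

\emph{Step 4: passage to the limit.} Fix $k$. On $\mathcal S_R$, the variables $(w,y,g_2,\dots,g_k)$ associated with $(\wt X_1,\dots,\wt X_n)$ converge to $(W,\wt U_1,\wt G_2,\dots,\wt G_k)$ as $n\to\infty$. By Fatou's lemma, for every continuous $\psi\geq0$ with compact support,
\[
\EE\bigl[\psi(W,\wt U_1,\wt G_2,\dots,\wt G_k);\ \mathcal S_R\bigr]\leq K\int\psi\,d\mathbf m .
\]
The constant does not depend on $k$. By a monotone class argument, applied on bounded sets of $(w,y)$, the law of the infinite sequence restricted to $\mathcal S_R$ is dominated by $K\mathbf m$. Taking the union over $R$ proves \eqref{eq:goal}. \qed

\subsection{Proof of the remaining theorems}
Let $\mathbf R$ be the law of $(W^\circ,U_1,G_2,G_3,\dots)$, where $U_0=0$ and $W^\circ$ is an independent exponential variable. By \eqref{eq:goal}, the law of $(W,\wt U_1,\wt G_2,\dots)$ under $\PP^*$ has a density $f$ with respect to $\mathbf R$. Let $f_m$ be the conditional expectation of $f$ given $(W^\circ,U_1,G_2,\dots,G_m)$. Then
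\begin{equation}\label{eq:fm}
f_m\to f\quad\text{in }L^1(\mathbf R).
\end{equation}
Under $f_m\mathbf R$, the variable $W^\circ$ has the law of $W$. The variables $(G_j)_{j>m}$ still have law $\mathcal N(0,\Sigma)$, and are independent of each other and of the earlier coordinates. We also note that, by \eqref{eq:ZD},
\begin{equation}\label{eq:ZY}
\frac{Z_n-W\lambda^nz^*}{\sqrt{W\lambda^n}}=D(\wt Y_n)+o(1)\qquad\PP^*\text{-a.s.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\pi$ exists. Fix $m$ and condition on the coordinates up to $m$. By Lemma~\ref{lem:chain}(ii), under $f_m\mathbf R$ the law of $(W^\circ,U_n,G_{n+1},G_{n+2},\dots)$ converges in total variation to
\[
\operatorname{Law}_{\PP^*}(W)\otimes\pi\otimes\mathcal N(0,\Sigma)^{\otimes\infty}.
\]
By \eqref{eq:fm}, the same holds under $f\mathbf R$. Now $Y_n$ is a measurable function of $(U_n,G_{n+1},\dots)$, and this function does not depend on $n$. So $(W,\wt Y_n)\to(W,Y)$ in total variation. The variables $\omega_n$ are bounded and $D$ is continuous, so (i) follows from \eqref{eq:ZY}.

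Suppose now that $\pi$ does not exist. By Lemma~\ref{lem:chain}(ii) and \eqref{eq:U}, we have $|H(U_n)|\to\infty$ in $\mathbf R$-probability. Convergence in probability is preserved by an absolutely continuous change of measure. By \eqref{eq:ZY} and $\Pi\VV z^*=0$,
\[
H(\wt U_n)=\frac{\Pi\VV Z_n}{\sqrt{W\lambda^n}}+o(1).
\]
Since $|\Pi\VV z|\leq K\operatorname{dist}(z,\RR z^*)$, this proves (ii).
\end{proof}

The next two proofs use a common observation. Suppose that $T$ is linear. Then $T=B\VV$, because $T\leq B\VV$ and both maps are linear. Superadditivity of $D$ gives
\[
D(\VV z+y)\geq Tz+D(y),\qquad D(y)\geq-Tz+D(\VV z+y).
\]
Hence $D(\VV z+y)=Tz+D(y)$, and \eqref{eq:Yrec} becomes
\begin{equation}\label{eq:lin}
D(Y_{k+1})=\lambda^{-1/2}TD(Y_k)+D(G_{k+1}).
\end{equation}
Let $v$ be a left eigenvector of $T$ with eigenvalue $\alpha\notin\{0,\lambda\}$. Then $v\cdot z^*=0$. So $\eta_k=v\cdot D(Y_k)=v\cdot D(U_k)$ satisfies
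\begin{equation}\label{eq:eta}
\eta_{k+1}=\kappa\eta_k+\iota_{k+1},\qquad\kappa=\alpha/\sqrt\lambda,\qquad\iota_k=v\cdot D(G_k).
\end{equation}
The continuous function $v\cdot D$ is not constant, because $v\cdot D(\VV z)=\alpha\,v\cdot z$. Since $G_k$ has full support, $\iota_k$ is nondegenerate.

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Part (i) is Lemma~\ref{lem:chain}(iii).

For (ii), the identities $H^n=\Pi\VV T^{n-1}D$ and $\Pi\VV z^*=0$ show that $r$ is at most the largest modulus of the eigenvalues of $T$ other than $\lambda$. The identity $v\cdot D(H^n(y))=\alpha^nv\cdot D(y)$ gives the reverse inequality.

Suppose that $r\geq\sqrt\lambda$ and that $\pi$ exists. Choose $\alpha$ with $|\kappa|\geq1$, and take two independent stationary copies of \eqref{eq:eta}. Their difference at time $n$ is the sum of a term depending on time $0$ and an independent symmetric term. The latter has the law of
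\[
Q_n=\sum_{k=0}^{n-1}\kappa^k(\iota_{k+1}-\iota'_{k+1}).
\]
By symmetry, $\PP(|Q_n|>t)\leq2\PP(|\eta_0-\eta_0'|>t)$, so $(Q_n)$ is tight. A series of independent symmetric variables with tight partial sums converges almost surely. This is impossible here, as its terms do not tend to zero in probability. Hence $\pi$ does not exist.

For (iii), suppose first that $D$ is linear. Then $\Delta=0$, the map $H$ is linear, and $r<\sqrt\lambda$ by (ii). So $\pi$ is a centred Gaussian law, and $Y_0$ and $D(Y_0)$ are centred Gaussian by \eqref{eq:Y}.

Conversely, suppose that $Y_0$ is Gaussian when $U_0\sim\pi$. Since $U_0=\Pi Y_0$, the function $y\mapsto\EE[\ell(Y_0)\mid U_0=y]$ is almost everywhere equal to an affine function on $E$. By \eqref{eq:Y}, it is at least $\Delta(y)\geq0$. A nonnegative affine function on $E$ is constant, so $\Delta$ is bounded on $E$. Being homogeneous, $\Delta$ vanishes, and $D$ is linear.

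Finally, $u\cdot D(y)=\ell(y)-\Delta(\Pi y)$, so
\[
u\cdot D(Y_0)=\sum_{j\geq1}\lambda^{-j/2}\bigl(\Delta(U_j)-\ell(G_j)\bigr).
\]
Taking expectations gives the stated formula. If $D$ is not linear, then $\pi(\Delta)>0$, because $\pi$ has a positive density.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
By \eqref{eq:ZY}, we have $v\cdot Z_n=\sqrt{W\lambda^n}\,(v\cdot D(\wt Y_n)+o(1))$. It is therefore enough to study $\eta_n$ under $f\mathbf R$. In the Gaussian model started from $0$, \eqref{eq:eta} gives $\kappa^{-n}\eta_n=\sum_{k=1}^n\kappa^{-k}\iota_k$.

If $\kappa=1$, then $\eta_n$ is a nondegenerate random walk. Its strong law of large numbers holds under $f\mathbf R$ by absolute continuity. Its central limit theorem holds under each $f_m\mathbf R$, hence under $f\mathbf R$ by \eqref{eq:fm}. This proves (i).

If $|\kappa|>1$, the series $\sum_k\kappa^{-k}\iota_k$ converges almost surely. Its terms are independent, and their largest atoms have the same mass, which is less than one. By L\'evy's continuity theorem for infinite convolutions, the sum has no atom. It is thus almost surely nonzero under $\mathbf R$, and also under $f\mathbf R$. This proves (ii).
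\end{proof}

\section{Applications}\label{sec:app}

\subsection{Monogamous populations}
Let $q=2p$ and write $x=(f,m)$, where $f_j$ and $m_j$ count the females and males of class $j$. Couples form within classes, so that $\xi(f,m)_j=\min(f_j,m_j)$. A couple of type $i$ has independent Poisson numbers of daughters and sons of class $j$, with means $A_{ji}$ and $A'_{ji}$. Thus $M(z)=\min(Az,A'z)$.

Suppose that $M$ is primitive and that $Az^*=A'z^*=\lambda z^*$, with $z^*>0$ and $\lambda>1$. In other words, the sex ratio is even in every class at equilibrium. All three assumptions hold, with $x^*=(z^*,z^*)$ and $D(f,m)=\min(f,m)$. The matrix $\Sigma$ is diagonal with diagonal $x^*$. Since $D$ is not linear, the limit $Y$ is never Gaussian.

\begin{corollary}\label{cor:mono}
Let $A=A'$, and put $J=I-z^*u^{\mathsf T}$. Under $\PP^*$, the vector $(Z_n-W\lambda^nz^*)/\sqrt{W\lambda^n}$ converges in distribution if and only if all eigenvalues of $A$ other than $\lambda$ have modulus less than $\sqrt\lambda$. The limit is then
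\[
\sum_{k\geq0}\lambda^{-k/2}A^kJ\zeta_{-k}-z^*\sum_{k\geq1}\lambda^{-k/2}\,u\cdot\zeta_k .
\]
Here the variables $\zeta_{k,j}$, for $k\in\ZZ$ and $j\leq p$, are independent, and $\zeta_{k,j}$ is the minimum of two independent $\mathcal N(0,z_j^*)$ variables.
\end{corollary}

\begin{proof}
We have $T=A$, so Theorems~\ref{thm:main} and~\ref{thm:small}(ii) give the criterion. In the stationary recursion \eqref{eq:lin}, solve for $JD(Y_0)$ by iterating backwards in time, and for $u\cdot D(Y_0)$ by iterating forwards.
\end{proof}

For a critical example, take
\[
A=A'=\begin{pmatrix}3&2\\ 1/2&3\end{pmatrix}.
\]
Then $\lambda=4$ and $z^*=(2,1)$, and $v=(1,-2)$ is a left eigenvector with eigenvalue $2=\sqrt\lambda$. The minimum of two independent standard Gaussian variables has mean $-1/\sqrt\pi$. Theorem~\ref{thm:crit} therefore gives
\[
\frac{Z_{n,1}-2Z_{n,2}}{n\,2^n}\longrightarrow(2-\sqrt2)\sqrt{W/\pi}\qquad\PP^*\text{-a.s.},
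\]
where $\pi$ now denotes the number. For the one-sex process with mean matrix $A$, the same quantity $Z_{n,1}-2Z_{n,2}$ is only of order $\sqrt n\,2^n$.

Mating can also remove large fluctuations. Suppose that daughters tend to inherit the class of their parents, and sons the opposite class.

\begin{corollary}
Let $0<\delta<\lambda$ and
\[
A=\begin{pmatrix}\lambda-\delta&\delta\\ \delta&\lambda-\delta\end{pmatrix},\qquad
A'=\begin{pmatrix}\delta&\lambda-\delta\\ \lambda-\delta&\delta\end{pmatrix}.
\]
Then the conclusion of Theorem~\ref{thm:main}(i) holds. This is so even when $|\lambda-2\delta|>\sqrt\lambda$, in which case both $A$ and $A'$ violate the Kesten--Stigum condition.
\end{corollary}

\begin{proof}
Here $z^*=(1,1)$, and the two coordinates of $T(z)=\min(Az,A'z)$ are equal. Hence $r=0$.
\end{proof}

\subsection{Threshold autoregressions}
We end by showing that piecewise linear mating imposes no restriction on the dynamics of \eqref{eq:U}.

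\begin{proposition}\label{prop:univ}
Let $\Psi:\RR^d\to\RR^d$ be continuous, positively homogeneous and piecewise linear. There is a process satisfying Assumptions~\ref{as:off}, \ref{as:prim} and~\ref{as:mate}(a) whose chain \eqref{eq:U} is linearly isomorphic to
\[
U_{k+1}=\Psi(U_k)+G'_{k+1},
\]
where the $G'_k$ are independent standard Gaussian vectors.
\end{proposition}

\begin{proof}
Take $p=q=d+1$ and $\one=(1,\dots,1)$. Identify $\RR^d$ isometrically with $\one^\perp$, and let $P$ be the orthogonal projection onto $\one^\perp$. Choose linear forms $l_1,\dots,l_m$ such that $\Psi$ is linear on each cell cut out by their kernels. For large $c$, every coordinate of
\[
\Phi(x)=\Psi(Px)-c\sum_{k=1}^m|l_k(Px)|\,\one
\]
is concave, because it is concave across each wall between two cells.

For large $\lambda$, the concave homogeneous map
\[
\Xi(x)=p^{-1}(\one\cdot x)\one+\lambda^{-1/2}\Phi(x)
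\]
has all its coordinates strictly increasing in every variable. So $\xi=\lfloor\Xi\rfloor$ is a superadditive mating function. Let $V_i$ be $e_i$ times a Poisson variable of mean $\lambda$. The assumptions hold, with $x^*=z^*=\one$, $\Sigma=I$ and $F=\lambda\Xi$. Finally, $P$ maps $E$ isomorphically onto $\one^\perp$, and $PU_{k+1}=\Psi(PU_k)+PG_{k+1}$.
\end{proof}

For example, take $\Psi(y_1,y_2)=((y_1-|y_2|)_+,0)$. The iterates of $\Psi$ have norm one, so $r=\sqrt\lambda$. On the other hand, $Q_k=(U_{k,1}-|U_{k,2}|)_+$ satisfies the Lindley recursion
\[
Q_{k+1}=\bigl(Q_k+G'_{k+1,1}-|G'_{k+1,2}|\bigr)_+ .
\]
Its drift is negative, so it has a stationary law, and so does $(U_k)$. The fluctuations of the corresponding population thus converge at the classical scale, although the condition $r<\sqrt\lambda$ fails. By Theorem~\ref{thm:small}(ii), this cannot happen when $T$ is linear.

\begin{thebibliography}{DHT86}

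\bibitem[Asm80]{Asmussen} S.~Asmussen. On some two-sex population models. \emph{Ann. Probab.} 8 (1980), 727--744.

\bibitem[Bag86]{Bagley} J.~H. Bagley. On the asymptotic properties of a supercritical bisexual branching process. \emph{J. Appl. Probab.} 23 (1986), 820--826.

\bibitem[Dal68]{Daley} D.~J. Daley. Extinction conditions for certain bisexual Galton--Watson branching processes. \emph{Z. Wahrsch. Verw. Gebiete} 9 (1968), 315--322.

\bibitem[DHT86]{DHT} D.~J. Daley, D.~M. Hull and J.~M. Taylor. Bisexual Galton--Watson branching processes with superadditive mating functions. \emph{J. Appl. Probab.} 23 (1986), 585--600.

\bibitem[FVZ24]{FVZ} C.~Fritsch, D.~Villemonais and N.~Zalduendo. The multi-type bisexual Galton--Watson branching process. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 60 (2024).

\bibitem[GM96]{GM} M.~Gonz\'alez and M.~Molina. On the limit behaviour of a superadditive bisexual Galton--Watson branching process. \emph{J. Appl. Probab.} 33 (1996), 960--967.

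\bibitem[Hey71]{Heyde} C.~C. Heyde. Some central limit analogues for supercritical Galton--Watson processes. \emph{J. Appl. Probab.} 8 (1971), 52--59.

\bibitem[Kak48]{Kakutani} S.~Kakutani. On equivalence of infinite product measures. \emph{Ann. of Math.} 49 (1948), 214--224.

\bibitem[Kes72]{Kesten} H.~Kesten. Limit theorems for stochastic growth models, I and II. \emph{Adv. in Appl. Probab.} 4 (1972).

\bibitem[KS66]{KS} H.~Kesten and B.~P. Stigum. Additional limit theorems for indecomposable multidimensional Galton--Watson processes. \emph{Ann. Math. Statist.} 37 (1966), 1463--1481.

\bibitem[KS15]{KuS} A.~Kulik and M.~Scheutzow. A coupling approach to Doob's theorem. \emph{Rend. Lincei Mat. Appl.} 26 (2015), 83--92.

\bibitem[Loc82]{Lockhart} R.~Lockhart. On the non-existence of consistent estimates in Galton--Watson processes. \emph{J. Appl. Probab.} 19 (1982), 842--846.

\bibitem[MT09]{MT} S.~Meyn and R.~L. Tweedie. \emph{Markov Chains and Stochastic Stability}. Second edition, Cambridge University Press, 2009.

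\bibitem[PW84]{PW} J.~D. Petruccelli and S.~W. Woolford. A threshold AR(1) model. \emph{J. Appl. Probab.} 21 (1984), 270--286.

\bibitem[Ton90]{Tong} H.~Tong. \emph{Non-linear Time Series: A Dynamical System Approach}. Oxford University Press, 1990.

\end{thebibliography}

\end{document}
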